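\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Hermitian Positive Definite Functions on Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

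\begin{abstract}
Let $U$ be a subset of a complex inner product space $H$. A function $f$ is Hermitian positive definite on $U$ if every matrix $(f(\ip{\bz^r}{\bz^s}))_{r,s=1}^n$ formed from points of $U$ is positive semidefinite, and strictly so if these matrices are also nonsingular for distinct points. We prove that if $\dim H\ge2$ and $U$ is any nonempty connected open set, however small, then the Hermitian positive definite functions on $U$ are exactly the convergent series
\[
f(z)=\sum_{k,\ell=0}^\infty b_{k,\ell}z^k\ol z^{\,\ell},\qquad b_{k,\ell}\ge0 .
\]
No regularity of $f$ is assumed. Taking $U=H$ settles the two-dimensional case left open by Pinkus, and the bound on the dimension is sharp. We also determine, for every open set, which of these series are strictly Hermitian positive definite. On the ball with centre $\ba$ and radius $R\le\|\ba\|$ the condition is that $\{k-\ell: b_{k,\ell}>0\}$ have Buck density at least $\pi^{-1}\arcsin(R/\|\ba\|)$. Finally, we show that positive definiteness on just two complex lines in $\CC^2$ can force $f$ to have the above form.
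\end{abstract}

\section{Introduction}

We call a kernel $K:X\times X\to\CC$ \emph{Hermitian positive definite} if
\begin{equation}\label{pd}
\sum_{r,s=1}^n c_rK(\bz^r,\bz^s)\ol c_s\ge0
\end{equation}
whenever $n\in\NN$, $\bz^1,\dots,\bz^n\in X$ and $c_1,\dots,c_n\in\CC$. It is \emph{strictly} Hermitian positive definite if, in addition, the sum is positive when the points are distinct and the $c_r$ are not all zero. In this paper $X$ is a subset of a complex inner product space $H\ne\{0\}$, with inner product linear in the first variable, and $K(\bz,\bw)=f(\ip\bz\bw)$. We attribute the properties of $K$ to the function $f$, which need only be defined on
\[
\Omega(X)=\{\ip\bz\bw:\bz,\bw\in X\}.
\]

Over the reals the subject goes back to Schoenberg \cite{Sch} and Rudin \cite{Rud}, who showed that the functions which preserve positive semidefiniteness entrywise, for matrices of every size, are the power series with nonnegative coefficients. Lu, Sun \cite{LS} proved that it is enough to test the Gram matrices of a real space of dimension two. Belton, Guillot, Khare, Putinar \cite{BGKP} reduced the test to Hankel matrices of low rank, and Bouthat, Guillot \cite{BG} recently characterized the preservers of a fixed order on intervals $(0,\rho)$. We refer to Khare \cite{Kh} for a survey.

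The complex analogue was conjectured by Rudin and proved by Herz \cite{Herz}; see also FitzGerald, Micchelli, Pinkus \cite{FMP}. Here the preservers are the series
\begin{equation}\label{series}
f(z)=\sum_{k,\ell=0}^\infty b_{k,\ell}z^k\ol z^{\,\ell},\qquad b_{k,\ell}\ge0 .
\end{equation}
Pinkus \cite[Theorem 2.1]{P2} showed that every function which is Hermitian positive definite on a whole space $H$ with $\dim H\ge3$ is of this form. He observed that this fails in dimension one, and left dimension two open. His proof gives up one dimension in order to apply the theorem of Lu and Sun. We know of no later solution of the remaining case.

Strict positive definiteness, which is what is needed for interpolation, depends on the sets
\[
J=\{(k,\ell):b_{k,\ell}>0\},\qquad D=\{k-\ell:(k,\ell)\in J\}.
\]
By Pinkus \cite[Theorem 3.1]{P2}, an everywhere convergent series \eqref{series} is strictly Hermitian positive definite on $H$ exactly when $(0,0)\in J$ and $D$ meets every arithmetic sequence infinitely often. The real case is in Pinkus \cite{P1}. Menegatto, Oliveira, Peron \cite{MOP} treated the circle, and gave separate necessary conditions and sufficient conditions for subsets of $\CC$. Criteria of the same arithmetic type are known for complex spheres and their products (Guella, Menegatto \cite{GM}; Castro, Massa, Peron \cite{CMP}) and for tori (Emonds, F\"uhr \cite{EF}). Spheres, tori and $H$ itself are all invariant under rotations, and the necessity proofs rely on this.

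In Section 2 we prove that \eqref{series} holds as soon as $\dim H\ge2$. Moreover the result is local: it suffices that $f$ be Hermitian positive definite on one nonempty connected open set, which may be arbitrarily small and far from the origin. Our proof uses neither Herz's theorem nor that of Lu and Sun. Analyticity is obtained from the Bernstein--Widder theorem along orbits of Hermitian operators, an idea familiar from the theory of symmetric local semigroups (Klein, Landau \cite{KL}). We then write $f$ locally as a mixture of functions $z^x\ol z^{\,y}$ with real exponents, and exclude all exponents outside $\ZZ_+$. The obstruction is the sign of a binomial coefficient, as in FitzGerald, Horn \cite{FH}. Logarithmic coordinates are also combined with sign conditions on derivatives, in the real case, in \cite{BG}.

In Section 3 we characterize strictness on an arbitrary open set, in every dimension. We show that it need only be tested on the vertices of regular polygons centred at the origin. For balls this leads to a sharp density threshold for $D$, and the criterion of \cite{P2} is the case of density one. As in \cite{P2}, the arithmetic input is a theorem of Laurent.

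In Section 4 we return to functions defined on all of $\CC$ and reduce the test set in a different direction. Two complex lines in $\CC^2$ are enough to force \eqref{series}, while a single line never is.

\section{Hermitian Positive Definite Functions on Open Sets}

For a nonempty open set $U\subseteq H$ put
\[
\rho(U)=\sup\{\|\bz\|^2:\bz\in U\}\in(0,\infty].
\]
The supremum is not attained, so $\Omega(U)$ lies in the disc $|z|<\rho(U)$. Convergence of \eqref{series} always means absolute convergence. This section is devoted to the following result.

\begin{theorem}\label{main}
Let $\dim H\ge2$ and let $U\subseteq H$ be nonempty, open and connected. A function $f:\Omega(U)\to\CC$ is Hermitian positive definite on $U$ if and only if it is the restriction of a series \eqref{series} which converges for $|z|<\rho(U)$.
\end{theorem}

In particular, let $0<\rho\le\infty$ and take for $U$ the ball $\|\bz\|^2<\rho$ in $\CC^2$. We find that a function on the disc $|z|<\rho$ which preserves positive semidefiniteness of the matrices of rank at most two does so for matrices of every rank.

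Sufficiency is classical, since by the Schur product theorem each $z^k\ol z^{\,\ell}$ is Hermitian positive definite on $H$. We prove necessity in several steps. We use the uniqueness theorem for Laplace transforms: two complex measures on $\RR^d$ coincide if their transforms converge absolutely and agree on a nonempty open subset of $\RR^d$. We also need two known representation theorems.

\begin{lemma}\label{widder}
Let $0<\eps\le\infty$, and let $g$ be a locally bounded function on $(-2\eps,2\eps)$ such that the kernel $g(s+t)$ is Hermitian positive definite on $(-\eps,\eps)$. Then there is a nonnegative measure $\nu$ on $\RR$ with
\[
g(s)=\int e^{sx}\,d\nu(x),\qquad |s|<2\eps .
\]
\end{lemma}

\begin{proof}
The matrices of orders one and two show that $g$ is nonnegative and midpoint convex. Being locally bounded, it is continuous. For continuous $g$ the assertion is the Bernstein--Widder theorem \cite[Chap.~VI, \S21]{Wid}.
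\end{proof}

If $q\in\CC[x,y]$, we write $\ol q$ for the polynomial with conjugate coefficients. If $G(\sigma,\tau)$ is holomorphic near the origin of $\CC^2$, we set
\[
L_G(q)=q(\partial_\sigma,\partial_\tau)G(0,0).
\]

\begin{lemma}\label{moment}
If $L_G(q\ol q)\ge0$ for all $q\in\CC[x,y]$, then there is a nonnegative measure $\mu$ on $\RR^2$ such that, near the origin,
\[
G(\sigma,\tau)=\int e^{\sigma x+\tau y}\,d\mu(x,y),
\]
with the integral converging absolutely.
\end{lemma}

\begin{proof}
A theorem of Nussbaum \cite{Nus}, see also \cite[Chap.~14]{Smu}, states that a linear functional $L$ on $\CC[x,y]$ is integration against a nonnegative measure on $\RR^2$ provided that $L(q\ol q)\ge0$ for all $q$ and
\[
\sum_{j\ge1} L(x^{2j})^{-1/(2j)}=\sum_{j\ge1} L(y^{2j})^{-1/(2j)}=\infty .
\]
By Cauchy's estimates, $L_G(x^{2j})$ and $L_G(y^{2j})$ are at most $C(2j)!\,\eta^{-2j}$ for some $C,\eta>0$. So the theorem applies and gives a measure $\mu$. The same estimates show that $\cosh(\eta x/2)$ and $\cosh(\eta y/2)$ are $\mu$-integrable. The integral in the statement is therefore holomorphic near the origin, and it has the same Taylor coefficients as $G$.
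\end{proof}

From now on $H$ and $U$ are as in Theorem \ref{main}, and $f$ is Hermitian positive definite on $U$. The reproducing kernel construction provides a Hilbert space $\mathcal K$ and a map $\Phi:U\to\mathcal K$ with
\[
\ip{\Phi(\bz)}{\Phi(\bw)}=f(\ip\bz\bw).
\]

\begin{lemma}\label{bounded}
If $\bz\in U\setminus\{0\}$, then $f$ is bounded on a real neighbourhood of $\|\bz\|^2$.
\end{lemma}

\begin{proof}
Choose a unit vector $\bu\perp\bz$. There is a $\delta>0$ such that $\lambda\bz+\eta\bu\in U$ for all real $\lambda,\eta$ with $|\lambda-1|<\delta$ and $|\eta|<\delta$. With $t=\lambda^2\|\bz\|^2$ we have
\[
0\le\|\Phi(\lambda\bz+\eta\bu)-\Phi(\lambda\bz)\|^2=f(t+\eta^2)-f(t).
\]
Thus $f$ is nondecreasing on a real neighbourhood of $\|\bz\|^2$, and bounded on a smaller one.
\end{proof}

\begin{lemma}\label{orbit}
Let $\bz\in U\setminus\{0\}$ and let $A$ be a Hermitian operator of finite rank on $H$. There are $\bx_j\in\mathcal K$ such that, for all sufficiently small real $s$,
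\[
\Phi(e^{sA}\bz)=\sum_{j=0}^\infty s^j\bx_j
\qquad\text{and}\qquad \sum_{j=0}^\infty|s|^j\|\bx_j\|<\infty .
\]
\end{lemma}

\begin{proof}
Put $g(s)=f(\|e^{sA/2}\bz\|^2)$. For small $\eps>0$ this function is defined and, by Lemma \ref{bounded}, bounded on $(-2\eps,2\eps)$. As $A$ is Hermitian,
\[
\ip{\Phi(e^{sA}\bz)}{\Phi(e^{tA}\bz)}=g(s+t),\qquad |s|,|t|<\eps .
\]
By Lemma \ref{widder} the right side equals $\int e^{sx}e^{tx}\,d\nu(x)$. Hence $e^{sx}\mapsto\Phi(e^{sA}\bz)$ extends to a linear isometry from the closed span of these exponentials in $L^2(\nu)$ into $\mathcal K$. Extend it by zero on the orthogonal complement, and call the resulting contraction $V$.

For $0<\eta<\eps$ we have $|x|^j/j!\le\eta^{-j}e^{\eta|x|}$ and $e^{\eta|x|}\in L^2(\nu)$. So $e^{sx}=\sum_j s^jx^j/j!$ converges absolutely in $L^2(\nu)$ for $|s|<\eta$. Take $\bx_j=V(x^j/j!)$.
\end{proof}

\begin{proposition}\label{analytic}
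The set $\Omega(U)$ is open and connected, and $f$ is real analytic on it.
\end{proposition}

\begin{proof}
Being a continuous image of $U\times U$, the set is connected. Let $\zeta=\ip\bz\bw$ with $\bz,\bw\in U$. We may assume that $\bz$ and $\bw$ are linearly independent. Indeed, if they are dependent and $\bw\ne0$, add to $\bz$ a small nonzero vector orthogonal to $\bw$. The case $\bz\neq0$ is symmetric. If both vanish, replace them by two small nonzero orthogonal vectors. None of these changes alters $\zeta$.

Choose $\bz',\bw'$ in the span of $\bz,\bw$ with $\ip\bz{\bz'}=\ip\bw{\bw'}=1$ and $\ip\bz{\bw'}=\ip\bw{\bz'}=0$. For $\lambda\in\CC$ the operator
\[
A_\lambda\bv=\lambda\ip\bv{\bz'}\bw'+\ol\lambda\ip\bv{\bw'}\bz'
\]
is Hermitian, and $\ip{A_\lambda\bz}\bw=\ip\bz{A_\lambda\bw}=\lambda$. Consequently, for real $s,t$,
\[
\psi(s,t)=\ip{e^{sA_1}\bz}{e^{tA_i}\bw}=\zeta+s+it+O(s^2+t^2).
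\]
So $\psi$ is a real analytic diffeomorphism from a neighbourhood of the origin in $\RR^2$ onto a neighbourhood of $\zeta$, and the latter lies in $\Omega(U)$. Applying Lemma \ref{orbit} to both orbits gives an absolutely convergent expansion
\[
f(\psi(s,t))=\ip{\Phi(e^{sA_1}\bz)}{\Phi(e^{tA_i}\bw)}=\sum_{j,m=0}^\infty s^jt^m\ip{\bx_j}{\by_m}.
\]
Thus $f\circ\psi$ is real analytic near the origin, and $f$ is real analytic near $\zeta$.
\end{proof}

\begin{proposition}\label{local}
Let $\bz\in U\setminus\{0\}$ and $t_0=\|\bz\|^2$. In a complex neighbourhood of $t_0$ the function $f$ is given by a convergent series \eqref{series}.
\end{proposition}

\begin{proof}
By Proposition \ref{analytic} there is a function $G$, holomorphic near the origin of $\CC^2$, with $f(t_0e^\sigma)=G(\sigma,\ol\sigma)$ for small $\sigma\in\CC$. Set
\[
G_{k,\ell}=\binom{\partial_\sigma}{k}\binom{\partial_\tau}{\ell}G,
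\qquad\text{where}\quad \binom xk=\frac{x(x-1)\cdots(x-k+1)}{k!}.
\]
Taylor's formula in the variables $a,b$ gives
\begin{equation}\label{taylor}
G\bigl(\sigma+\log(1+a),\tau+\log(1+b)\bigr)=\sum_{k,\ell=0}^\infty a^kb^\ell G_{k,\ell}(\sigma,\tau).
\end{equation}

Choose $\bv\perp\bz$ with $\|\bv\|=\|\bz\|$. The points $e^\lambda(\bz+u\bv)$ belong to $U$ for small $\lambda,u\in\CC$, and
\[
\ip{e^\lambda(\bz+u\bv)}{e^{\lambda'}(\bz+u'\bv)}=t_0\,e^{\lambda+\ol{\lambda'}}(1+u\ol{u'}).
\]
From \eqref{taylor} we conclude that
\[
K(\lambda,u;\lambda',u')=\sum_{k,\ell=0}^\infty(u\ol{u'})^k(\ol uu')^\ell\,G_{k,\ell}(\lambda+\ol{\lambda'},\ol\lambda+\lambda')
\]
is a smooth Hermitian positive definite kernel near the origin. Fix $k,\ell$ and $q\in\CC[x,y]$. Apply to $K$ the operator $q(\partial_\lambda,\partial_{\ol\lambda})\,\partial_u^k\partial_{\ol u}^\ell$ in the unprimed variables and its conjugate $\ol q(\partial_{\ol{\lambda'}},\partial_{\lambda'})\,\partial_{\ol{u'}}^k\partial_{u'}^\ell$ in the primed variables, and evaluate at the origin. Approximating derivatives by difference quotients exhibits the result as a limit of sums \eqref{pd}, so it is nonnegative. Only one term of the series contributes, and we obtain
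\[
(k!\,\ell!)^2L_{G_{k,\ell}}(q\ol q)\ge0 .
\]

By Lemma \ref{moment}, each $G_{k,\ell}$ is the Laplace transform of a nonnegative measure $\mu_{k,\ell}$. Write $\mu=\mu_{0,0}$. Differentiation under the integral sign and uniqueness give
\[
\binom xk\binom y\ell\,d\mu=d\mu_{k,\ell}\ge0 .
\]
Take $\ell=0$. Then $\mu$ gives no mass to the set where $\binom xk<0$, for any $k$. Now $\binom x1<0$ for $x<0$, and $\binom x{m+2}<0$ for $m<x<m+1$, $m\in\ZZ_+$. Hence $x\in\ZZ_+$ for $\mu$-almost every $(x,y)$. The same holds for $y$, so $\mu$ is concentrated on $\ZZ_+^2$. Therefore
\[
f(t_0e^\sigma)=\sum_{k,\ell=0}^\infty\mu(\{(k,\ell)\})\,e^{k\sigma+\ell\ol\sigma}
\]
for small $\sigma$. This is \eqref{series} with $b_{k,\ell}=t_0^{-k-\ell}\mu(\{(k,\ell)\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t_0$ and $b_{k,\ell}$ from Proposition \ref{local}. The power series $h(t)=\sum b_{k,\ell}t^{k+\ell}$ has radius of convergence $t_1>t_0$. Suppose that $t_1<\rho(U)$. Since $U$ is connected, $[t_0,t_1]\subseteq\Omega(U)$. By Proposition \ref{analytic} and the identity theorem, $h=f$ on $[t_0,t_1)$, and $f|_\RR$ continues $h$ analytically through $t_1$. This contradicts Pringsheim's theorem, as $h$ has nonnegative coefficients.

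Hence \eqref{series} converges for $|z|<\rho(U)$, and its sum is real analytic there. This sum agrees with $f$ near $t_0$, and therefore on the whole connected open set $\Omega(U)$.
\end{proof}

\begin{remark}
None of the hypotheses can be omitted. If $\dim H=1$, then $f(z)=|z|$ is Hermitian positive definite on $H$. If $U$ is the union of two small balls about orthonormal vectors, then the function equal to $1$ near $1$ and to $0$ near $0$ is Hermitian positive definite on $U$. On the unit sphere of $\CC^m$, which is connected but not open, $|z|^2-1/m$ is Hermitian positive definite, since it gives the Gram kernel of the matrices $\bz\bz^*-I/m$. None of these three functions has the form \eqref{series}.
\end{remark}

\section{Strictly Hermitian Positive Definite Functions on Open Sets}

In this section $H$ may have any dimension, and $U\subseteq H$ is any nonempty open set. We assume that $f$ is a series \eqref{series} converging for $|z|<\rho(U)$. By Theorem \ref{main} this is no restriction when $\dim H\ge2$ and $U$ is connected. The sets $J$ and $D$ are those of the introduction. For $\bz\in H\setminus\{0\}$ and $p\in\NN$ put
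\[
E(\bz)=\{\omega\in\CC:|\omega|=1,\ \omega\bz\in U\},\qquad
E_p(\bz)=\{\omega\in E(\bz):\omega^p=1\}.
\]

\begin{theorem}\label{strict}
The function $f$ is strictly Hermitian positive definite on $U$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] If $0\in U$, then $(0,0)\in J$.
\item[(ii)] For every $\bz\ne0$ and $p\in\NN$, the functions $d\mapsto\omega^d$, $\omega\in E_p(\bz)$, are linearly independent on $D$.
\end{enumerate}
\end{theorem}

Each instance of (ii) is a rank condition on a submatrix of the Fourier matrix of order $p$. For balls, and many other sets, all these conditions reduce to one inequality. Let $N_p$ be the number of residue classes modulo $p$ which meet $D$, and set
\[
\delta(D)=\inf_{p\in\NN}\frac{N_p}p .
\]
This is the upper measure density of Buck \cite{Buck}, or equivalently the Haar measure of the closure of $D$ in the profinite integers.

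\begin{theorem}\label{density}
Assume that every $E(\bz)$ is empty, an arc or the whole circle, and let $2\pi\gamma(U)$ be the supremum of the lengths of these sets. Then $f$ is strictly Hermitian positive definite on $U$ if and only if {\rm(i)} holds and
\[
\delta(D)\ge\gamma(U).
\]
The assumption is satisfied by every ball $U=\{\bz:\|\bz-\ba\|<R\}$, and then
\[
\gamma(U)=\begin{cases}1,&\|\ba\|<R,\\[2pt] \dfrac1\pi\arcsin\dfrac R{\|\ba\|},&\|\ba\|\ge R .\end{cases}
\]
\end{theorem}

For $U=H$ we have $\gamma(U)=1$, and $\delta(D)=1$ says that $D$ meets every arithmetic sequence. It then meets each of them infinitely often, since each contains infinitely many disjoint ones. We thus recover \cite[Theorem 3.1]{P2}.

We first rewrite the vanishing of the quadratic form as a system of scalar equations.

\begin{lemma}\label{null}
Let $\bz^1,\dots,\bz^n\in U$ and $c_1,\dots,c_n\in\CC$. Then $\sum_{r,s}c_rf(\ip{\bz^r}{\bz^s})\ol c_s=0$ if and only if
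\begin{equation}\label{rel}
\sum_{r=1}^nc_r\ip{\bz^r}\bv^k\,\ol{\ip{\bz^r}\bv}^{\,\ell}=0
\qquad\text{for all }\bv\in H\text{ and }(k,\ell)\in J .
\end{equation}
\end{lemma}

\begin{proof}
The form equals $\sum b_{k,\ell}Q_{k,\ell}$, where $Q_{k,\ell}\ge0$ is the corresponding form for $z^k\ol z^{\,\ell}$. That function is Hermitian positive definite on all of $H$. By the Cauchy--Schwarz inequality for its kernel, $Q_{k,\ell}=0$ implies that the sum in \eqref{rel} vanishes for every $\bv$. For the converse take $\bv=\bz^s$, multiply by $\ol c_s$ and sum over $s$.
\end{proof}

The sufficiency in Theorem \ref{strict} depends on the following extension of the Skolem--Mahler--Lech theorem. We use it in the form given in \cite[Theorem 3.8]{P2}.

\begin{theorem}[Laurent \cite{L1}, {\cite[p.~26]{L2}}]\label{laurent}
Let $\zeta_r,\xi_r\in\CC\setminus\{0\}$ and $c_r\in\CC$ for $r=1,\dots,n$. The solutions $(k,\ell)\in\ZZ^2$ of $\sum_rc_r\zeta_r^k\xi_r^\ell=0$ form a finite union of translates of subgroups of $\ZZ^2$.
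\end{theorem}

In \cite[Proposition 3.9]{P2} this is used to separate points of different moduli. We need a finer separation.

\begin{proposition}\label{split}
Let $\zeta_1,\dots,\zeta_n\in\CC\setminus\{0\}$ and $c_1,\dots,c_n\in\CC$, and let $C$ be the set of $r$ for which $\omega_r=\zeta_r/\zeta_1$ is a root of unity. There is a finite set $F\subset\ZZ$ such that, for $(k,\ell)\in\ZZ_+^2$ with $k-\ell\notin F$,
\[
\sum_{r=1}^nc_r\zeta_r^k\ol\zeta_r^{\,\ell}=0\qquad\text{implies}\qquad\sum_{r\in C}c_r\omega_r^{k-\ell}=0 .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{laurent} the solutions in $\ZZ^2$ of the first equation form finitely many translates of subgroups. It suffices to treat one of them, say a translate $T$ of the subgroup $\Lambda$.

\emph{Case 1. Every $(a,b)\in\Lambda$ has $a=\pm b$.} A group is never the union of two proper subgroups, so one sign serves for all of $\Lambda$. Then either $k-\ell$ or $k+\ell$ is constant on $T$. In both cases $k-\ell$ takes only finitely many values on $T\cap\ZZ_+^2$, and we put these values in $F$.

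\emph{Case 2. Some $(a,b)\in\Lambda$ has $a\ne\pm b$.} Set $w_r=\zeta_r^a\ol\zeta_r^{\,b}$. For $(k,\ell)\in T$ we have
\[
\sum_{r=1}^n\bigl(c_r\zeta_r^k\ol\zeta_r^{\,\ell}\bigr)w_r^j=0,\qquad j\in\ZZ .
\]
Since Vandermonde matrices with distinct nodes are nonsingular, the sum of the $c_r\zeta_r^k\ol\zeta_r^{\,\ell}$ over each level set of $r\mapsto w_r$ is zero. If $w_r=w_s$, then $|\zeta_r/\zeta_s|=1$ because $a+b\ne0$, and hence $(\zeta_r/\zeta_s)^{a-b}=1$ with $a-b\ne0$. So $C$ is a union of level sets, and
\[
0=\sum_{r\in C}c_r\zeta_r^k\ol\zeta_r^{\,\ell}=\zeta_1^k\ol\zeta_1^{\,\ell}\sum_{r\in C}c_r\omega_r^{k-\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Condition (i) is necessary because $f(0)=b_{0,0}$. If (ii) fails, then $\sum c_\omega\omega^d=0$ for all $d\in D$, where $\omega$ runs over some $E_p(\bz)$ and the $c_\omega$ are not all zero. The distinct points $\omega\bz\in U$, with these coefficients, satisfy \eqref{rel}. By Lemma \ref{null}, $f$ is not strictly Hermitian positive definite.

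Conversely, assume (i) and (ii), and suppose that \eqref{rel} holds for distinct $\bz^r\in U$ and nonzero $c_r$. By (i), the origin is not the only one of these points. We discard it if it occurs. The remaining points, again denoted by $\bz^1,\dots,\bz^n$, satisfy the equations \eqref{rel} for all $(k,\ell)\in J\setminus\{(0,0)\}$.

The span of the $\bz^r$ is not a countable union of proper subspaces. We may therefore choose $\bv$ in this span which is orthogonal to none of the $\bz^r$, and to none of the nonzero vectors $\bz^r-\omega\bz^1$ with $\omega$ a root of unity. Apply Proposition \ref{split} with $\zeta_r=\ip{\bz^r}\bv$, and adjoin $0$ to $F$. By the choice of $\bv$ we have $\bz^r=\omega_r\bz^1$ for $r\in C$. In particular these $\omega_r$ are distinct. Furthermore $1\in C$, and
\[
\sum_{r\in C}c_r\omega_r^d=0,\qquad d\in D\setminus F .
\]

It remains to remove the exceptional set $F$, and here we use that $U$ is open. Let $m=|F|$ and $\eta=e^{2\pi i/N}$, and write $\prod_{d'\in F}(X-\eta^{d'})=\sum_{j=0}^me_jX^j$, so that $e_m=1$. For every $d\in D$,
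\[
\sum_{r\in C}\sum_{j=0}^mc_re_j(\omega_r\eta^j)^d
=\Bigl(\sum_{r\in C}c_r\omega_r^d\Bigr)\prod_{d'\in F}(\eta^d-\eta^{d'})=0 .
\]
If $N\in\NN$ is large, the roots of unity $\omega_r\eta^j$ are distinct and $\omega_r\eta^j\bz^1=\eta^j\bz^r\in U$. They then all belong to one set $E_p(\bz^1)$. As $c_1e_m\ne0$, this contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Write $\gamma=\gamma(U)$. We show that (ii) is equivalent to $\delta(D)\ge\gamma$.

Assume that $\delta(D)\ge\gamma$. Fix $\bz$ and $p$ with $E_p(\bz)$ nonempty, and put $\eta=e^{2\pi i/p}$. Since $E(\bz)$ is an open arc or the whole circle, $E_p(\bz)$ consists of consecutive roots $\omega_0,\omega_0\eta,\dots,\omega_0\eta^{m-1}$, and
\[
m-1<\gamma p\le N_p .
\]
If $\sum_{j<m}c_j(\omega_0\eta^j)^d=0$ for all $d\in D$, then the polynomial $\sum_{j<m}c_jX^j$ vanishes at the $N_p$ distinct points $\eta^d$. Its degree is less than $N_p$, so it is zero. Thus (ii) holds.

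Now assume that $\delta(D)<\gamma$. Choose $p$ with $N_p/p<\gamma$, and then $\bz$ such that $E(\bz)$ has length greater than $2\pi N_p/p$. After multiplying $\bz$ by a unimodular constant, $E_p(\bz)$ contains the $N_p+1$ distinct points $1,\eta,\dots,\eta^{N_p}$, where again $\eta=e^{2\pi i/p}$. The corresponding functions on $D$ depend only on $d$ modulo $p$. They lie in a space of dimension $N_p$, so (ii) fails.

Finally, let $U$ be the ball in the statement. Then $\omega\in E(\bz)$ if and only if $|\omega|=1$ and
\[
2\Re\bigl(\omega\ip\bz\ba\bigr)>\|\bz\|^2+\|\ba\|^2-R^2 ,
\]
which defines an arc, the circle or the empty set. If $\|\ba\|<R$, we obtain the whole circle for small $\bz$. Otherwise put $c=(\|\ba\|^2-R^2)^{1/2}$. A nonempty $E(\bz)$ is then an arc of length $2\theta$, where
\[
\cos\theta=\frac{\|\bz\|^2+c^2}{2|\ip\bz\ba|}\ge\frac c{\|\ba\|}.
\]
If $c>0$, equality holds for $\bz=c\,\ba/\|\ba\|$. If $c=0$, it is approached by $\bz=t\ba$ as $t\downarrow0$. Hence the supremum of $\theta$ is $\arccos(c/\|\ba\|)=\arcsin(R/\|\ba\|)$.
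\end{proof}

\begin{remark}
Every nonempty open set contains a ball, and balls avoiding the origin have arbitrarily small positive $\gamma$. Thus $f$ is strictly Hermitian positive definite on some nonempty open set if and only if $\delta(D)>0$. For example, the primes have $\delta=0$, so $\sum_{k\text{ prime}}z^k/k!$ has this property on no open set. For $m\ge2$ the function $\sum_jz^{mj}/(mj)!$ has $\delta(D)=1/m$. It is strictly Hermitian positive definite on the ball $\|\bz-\ba\|<R$ exactly when $R\le\|\ba\|\sin(\pi/m)$.
\end{remark}

\begin{remark}
For general connected $U$, condition (ii) cannot be replaced by a lower bound on $\delta(D)$. Let $U$ be a thin tubular neighbourhood of $\{(\cos t,\sin t):t\in\RR\}$ in $\CC^2$. Since $U=-U$, the set $D=2\ZZ_+$, of density $1/2$, violates (ii) with $p=2$. On the other hand $z_1^2+z_2^2$ is close to $1$ on $U$, so the quotient of two elements of $E(\bz)$ is close to $\pm1$. Hence $\omega\mapsto\omega^3$ is injective on $E(\bz)$, and $D=3\ZZ_+$, of density $1/3$, satisfies (ii).
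\end{remark}

\section{Hermitian Positive Definite Functions on Two Lines}

By a line we mean a complex affine line in $\CC^2$. On a line at distance $t$ from the origin, our kernel becomes $f(t^2+z\ol w)$ in a suitable coordinate. So $f(z)=|z-t^2|$ is Hermitian positive definite on that line, and one line never forces \eqref{series}. We prove that two lines do.

\begin{theorem}\label{lines}
Let $L_0$ and $L_1$ be lines which are neither parallel nor orthogonal, with $0\in L_0$ and $0\notin L_1$. A function $f:\CC\to\CC$ is Hermitian positive definite on $L_0\cup L_1$ if and only if it is an everywhere convergent series \eqref{series}.
\end{theorem}

The relative position of the lines will be used only to show that $f$ is locally bounded. The main step is the following.

\begin{proposition}\label{two}
Let $f:\CC\to\CC$ be bounded on bounded sets. If both kernels $f(z\ol w)$ and $f(1+z\ol w)$ are Hermitian positive definite on $\CC$, then $f$ is an everywhere convergent series \eqref{series}.
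\end{proposition}

We first record what one kernel gives. As usual, a $2\pi$-periodic function $\phi$ is called positive definite if the kernel $\phi(\theta-\theta')$ is Hermitian positive definite. Such a function satisfies $|\phi(\theta)|\le\phi(0)$. It is continuous if its real part is continuous at $0$, and in that case its Fourier coefficients are nonnegative and summable.

\begin{lemma}\label{one}
Let $g$ be bounded on bounded sets, with $g(z\ol w)$ Hermitian positive definite on $\CC$. Then there are complex measures $\mu_\theta$ on $\RR$ such that
\[
g(te^{i\theta})=\int t^x\,d\mu_\theta(x),\qquad t>0,
\]
with absolute convergence, and $\theta\mapsto\mu_\theta(S)$ is positive definite for every Borel set $S$. In addition,
\begin{equation}\label{atzero}
|g(z)-g(0)|\le g(|z|)-g(0),\qquad z\in\CC.
\end{equation}
\end{lemma}

\begin{proof}
Given $\theta_1,\dots,\theta_n\in\RR$ and $c_1,\dots,c_n\in\CC$, put
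\[
h(s)=\sum_{j,m=1}^nc_j\ol c_m\,g(e^{s+i(\theta_j-\theta_m)}).
\]
Testing $g$ on the points $e^{s+i\theta_j}$ shows that $h(s+s')$ is a Hermitian positive definite kernel on $\RR$. By Lemma \ref{widder}, $h$ is the Laplace transform of a nonnegative measure. By polarization, $s\mapsto g(e^{s+i\theta})$ is a linear combination of four such functions, and this defines $\mu_\theta$. By uniqueness, the measure representing $h$ is $\sum c_j\ol c_m\mu_{\theta_j-\theta_m}$, which is therefore nonnegative.

If $g(z\ol w)=\ip{\Phi(z)}{\Phi(w)}$, then $g(z\ol w)-g(0)=\ip{\Phi(z)-\Phi(0)}{\Phi(w)-\Phi(0)}$. The Cauchy--Schwarz inequality now gives \eqref{atzero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Let $g$ be either of the functions $f(z)$ and $f(1+z)$. By Lemma \ref{one}, $g$ is real analytic along every open ray from the origin. Hence $f|_\RR$ is real analytic both on $\RR\setminus\{0\}$ and on $\RR\setminus\{1\}$, and so on all of $\RR$. In particular $g(t)=\sum a_jt^j$ for small real $t$. By uniqueness, $\mu_0$ is the measure with mass $a_j$ at each $j\in\ZZ_+$. Thus $a_j\ge0$, and $\sum a_jt^j$ converges for all $t$. As $|\mu_\theta(S)|\le\mu_0(S)$ for all $S$, we obtain
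\begin{equation}\label{rays}
g(te^{i\theta})=\sum_{j=0}^\infty t^j\phi_j(\theta),\qquad t>0,
\end{equation}
where $\phi_j$ is positive definite and $|\phi_j|\le\phi_j(0)=a_j$. By \eqref{atzero}, $g$ is continuous at $0$, so $\phi_0$ is the constant $g(0)$.

From the case $g(z)=f(1+z)$ we keep two facts. First, $f$ is continuous at $1$. Second, each derivative of $f$ along rays from $1$, with respect to arc length, is bounded on $0<|z-1|\le2$, uniformly in the direction of the ray.

From now on \eqref{rays} refers to $g=f$. We have
\[
\sum_{j=0}^\infty\Re\bigl(\phi_j(0)-\phi_j(\theta)\bigr)=\Re\bigl(f(1)-f(e^{i\theta})\bigr)\to0\qquad\text{as }\theta\to0,
\]
and the terms on the left are nonnegative. So every $\phi_j$ is continuous. Put $h_j(te^{i\theta})=t^j\phi_j(\theta)$. We prove by induction that $h_j(x+iy)$ is a homogeneous polynomial of degree $j$ in $x,y$. This is true for $j=0$.

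Assume it for $h_0,\dots,h_{j-1}$. For small $\eps>0$ and $x$ in a bounded real interval, set
\[
z_\eps(x)=1-(1-\eps x)(1-i\eps)=\eps(x+i-i\eps x),\qquad
u_\eps(x)=\eps^{-j}(f-h_0-\dots-h_{j-1})(z_\eps(x)).
\]
By \eqref{rays} and the continuity of $h_j$, we have $u_\eps(x)\to h_j(x+i)$ as $\eps\downarrow0$. As $x$ varies, $z_\eps(x)$ moves along a ray from $1$ with constant speed $\eps|1-i\eps|$, and remains close to $0$. The subtracted terms are polynomials in $x$ of degree less than $j$. The second fact above therefore gives $u_\eps^{(j+1)}(x)=O(\eps)$, uniformly on the interval. It follows that all divided differences of order $j+1$ of $x\mapsto h_j(x+i)$ vanish, so this function is a polynomial of degree at most $j$. By homogeneity and continuity, there is a homogeneous polynomial $P$ of degree $j$ with
\[
h_j(x+iy)=P(x,y),\qquad y\ge0 .
\]

In particular $\phi_j(0)=(-1)^j\phi_j(\pi)$. Writing $\phi_j(\theta)=\sum_m\beta_me^{im\theta}$ with $\beta_m\ge0$, we get
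\[
\sum_{m\in\ZZ}\beta_m\bigl(1-(-1)^{m+j}\bigr)=0 .
\]
Thus $\beta_m=0$ unless $m\equiv j\pmod2$. This gives $h_j(-z)=(-1)^jh_j(z)$, so $h_j=P$ on the whole plane, and the induction is complete.

We may now write $h_j(z)=\sum_{k+\ell=j}b_{k,\ell}z^k\ol z^{\,\ell}$. These $b_{k,\ell}$ are Fourier coefficients of $\phi_j$, so they are nonnegative, and their sum is $a_j$. Substituting in \eqref{rays} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Only necessity needs proof. Write $L_0=\CC\bv$ and $L_1=\ba+\CC\bu$, where $\bu,\bv$ are unit vectors and $\ba\perp\bu$. After rescaling the lines and the argument of $f$, we may assume that $\|\ba\|=1$. Restriction to $L_0$ and to $L_1$ gives the two kernels of Proposition \ref{two}.

Since the lines are neither parallel nor orthogonal, $\alpha=\ip\bv\ba$ and $\beta=\ip\bv\bu$ are nonzero. Let $T>0$. As $z$ and $w$ range over the circles $|z|=T$ and $|w|=|\alpha/\beta|$, the inner product
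\[
\ip{z\bv}{\ba+w\bu}=z(\alpha+\beta\ol w)
\]
takes every value $\zeta$ with $|\zeta|\le2T|\alpha|$. For these $\zeta$, the matrices of order two give
\[
|f(\zeta)|^2\le f(T^2)\,f(1+|\alpha/\beta|^2).
\]
So $f$ is bounded on bounded sets, and Proposition \ref{two} applies.
\end{proof}

\begin{remark}
Proposition \ref{two} shows that, for locally bounded $f$, the only matrices which need be tested are $(z_r\ol z_s)$ and $(1+z_r\ol z_s)$. We do not know whether local boundedness can be dropped from that statement.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGKP} Belton, A., D.~Guillot, A.~Khare, and M.~Putinar, Moment-sequence transforms, \emph{J. Eur. Math. Soc.} \textbf{24} (2022), 3109--3160.

\bibitem{BG} Bouthat, L., and D.~Guillot, A finite-order characterization of entrywise positivity preservers, arXiv:2608.15904 (2026).

\bibitem{Buck} Buck, R.~C., The measure theoretic approach to density, \emph{Amer. J. Math.} \textbf{68} (1946), 560--580.

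\bibitem{CMP} Castro, M.~H., E.~Massa, and A.~P.~Peron, Characterization of strict positive definiteness on products of complex spheres, arXiv:1803.06264 (2018).

\bibitem{EF} Emonds, J., and H.~F\"uhr, Strictly positive definite functions on compact abelian groups, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 1105--1113.

\bibitem{FH} FitzGerald, C.~H., and R.~A.~Horn, On fractional Hadamard powers of positive definite matrices, \emph{J. Math. Anal. Appl.} \textbf{61} (1977), 633--642.

\bibitem{FMP} FitzGerald, C.~H., C.~A.~Micchelli, and A.~Pinkus, Functions that preserve families of positive semidefinite matrices, \emph{Linear Algebra Appl.} \textbf{221} (1995), 83--102.

\bibitem{GM} Guella, J.~C., and V.~A.~Menegatto, Unitarily invariant strictly positive definite kernels on spheres, \emph{Positivity} \textbf{22} (2018), 91--103.

\bibitem{Herz} Herz, C.~S., Fonctions op\'erant sur les fonctions d\'efinies-positives, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{13} (1963), 161--180.

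\bibitem{Kh} Khare, A., The entrywise calculus and dimension-free positivity preservers, with an Appendix on sphere packings, arXiv:2511.08406 (2025).

\bibitem{KL} Klein, A., and L.~J.~Landau, Construction of a unique self-adjoint generator for a symmetric local semigroup, \emph{J. Funct. Anal.} \textbf{44} (1981), 121--137.

\bibitem{L1} Laurent, M., \'Equations diophantiennes exponentielles, \emph{Invent. Math.} \textbf{78} (1984), 299--327.

\bibitem{L2} Laurent, M., \'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires. II, \emph{J. Number Theory} \textbf{31} (1989), 24--53.

\bibitem{LS} Lu, F., and H.~Sun, Positive definite dot product kernels in learning theory, \emph{Adv. Comput. Math.} \textbf{22} (2005), 181--198.

\bibitem{MOP} Menegatto, V.~A., C.~P.~Oliveira, and A.~P.~Peron, Strictly positive definite kernels on subsets of the complex plane, \emph{Comput. Math. Appl.} \textbf{51} (2006), 1233--1250.

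\bibitem{Nus} Nussbaum, A.~E., Quasi-analytic vectors, \emph{Ark. Mat.} \textbf{6} (1965), 179--191.

\bibitem{P1} Pinkus, A., Strictly positive definite functions on a real inner product space, \emph{Adv. Comput. Math.} \textbf{20} (2004), 263--271.

\bibitem{P2} Pinkus, A., Strictly Hermitian positive definite functions, \emph{J. Anal. Math.} \textbf{94} (2004), 293--318; arXiv:math/0404013.

\bibitem{Rud} Rudin, W., Positive definite sequences and absolutely monotonic functions, \emph{Duke Math. J.} \textbf{26} (1959), 617--622.

\bibitem{Smu} Schm\"udgen, K., \emph{The Moment Problem}, Graduate Texts in Mathematics, Vol.~277, Springer, Cham, 2017.

\bibitem{Sch} Schoenberg, I.~J., Positive definite functions on spheres, \emph{Duke Math. J.} \textbf{9} (1942), 96--108.

\bibitem{Wid} Widder, D.~V., \emph{The Laplace Transform}, Princeton Univ. Press, Princeton, 1941.

\end{thebibliography}

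\end{document}
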